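# YANG–BAXTER DEFORMATIONS OF GENERALIZED QUANTUM GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frønsdal attached a standard universal R-matrix to every matrix of parameters $(q_{ij})$ and found a class of deformations of it in the form of twists. We study arbitrary formal deformations, imposing only the Yang–Baxter relation. Under a regularity condition on the Cartan subalgebra, which does not restrict the $q_{ij}$, every deformation is a twist of a standard R-matrix, up to conjugation and central terms. The first order deformations of non-zero weight are computed: besides the known ones, there is one for each defining relation whose degree is "singular". When no degree is singular, every twist that occurs is an explicit infinite product. For quantized Kac–Moody algebras, $q$ not a root of unity, this gives all deformations in closed form. Loop algebras, with their elliptic deformations, are included.

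**TABLE**

1. Introduction.
2. Deformations of Standard Universal R-matrices.
3. Primitive Elements and Lowest Terms.
4. The Twist Associated with a Deformation.
5. First Order Deformations.
6. Deformations of Weight Zero.
7. Exact Deformations.
8. Completion of the Proof of Theorem 2.
9. Kac–Moody Algebras and Loop Algebras.

References.

## 1. Introduction.

Belavin and Drinfeld [BD] classified the non-skew classical r-matrices of simple Lie algebras. Their quantizations are obtained from the standard universal R-matrix by twisting, $R\mapsto F_{21}^{-1}RF$, where $F$ is a cocycle:
$$(\Delta\otimes1)(F)\,F_{12}=(1\otimes\Delta)(F)\,F_{23}.\tag{1.1}$$
Twisting preserves the Yang–Baxter relation
$$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.\tag{1.2}$$
Our subject is the converse. Relation (1.2) makes no reference to a coproduct, so it is not evident that a deformed solution has anything to do with (1.1).

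Frønsdal [F] posed the problem for a large family of "generalized quantum groups", now known as doubles of Nichols algebras of diagonal type. He proved that (1.2) has exactly one solution of standard form [F, Theorems 2 and 7]. He calculated the first order deformations whose lowest term has one generator in each factor [F, Theorem 13.1]. He also derived a recursion relation for the corresponding cocycles [F, Theorem 15.2], and verified (1.1) in a special case. The determination of all deformations, and the expectation that they are twists, were left open.

Later work has settled the existence of the twists in the classical cases. Hodges [Ho] treated disjoint Belavin–Drinfeld triples. Infinite products were studied in [JKOS][ABRR], and Etingof, Schedler and Schiffmann [ESS] quantized all triples. This was extended to Kac–Moody algebras in [ES] and to roots of unity in [EN][N]. In the converse direction, the closest result known to us is the list of first order deformations for $gl(N)$ in the fundamental representation [FG]. The analogous problem for racks was studied by Eisermann [E].

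Our main result, Theorem 2, concerns the universal R-matrix, to all orders and for an arbitrary matrix $(q_{ij})$. It says that deformations are twists, and gives the twist explicitly unless some defining relation has a singular degree. Theorem 5 computes the first order deformations of non-zero weight, singular ones included. Theorem 7 proves (1.1) for Frønsdal's product with no restriction on the parameters. Theorem 9 is the specialization to Kac–Moody algebras, together with an extension to loop algebras.

The idea is to compare two families of L-operators, $(\Delta\otimes1)R_\epsilon$ and $R_{\epsilon13}R_{\epsilon23}$. They satisfy the same quadratic relations, and these relations turn out to be rigid. The two families are therefore conjugate by a unique element $F$, and uniqueness forces (1.1).

Two limitations should be stated. When there are singular degrees, we prove that all deformations are twists, but we give no formula for these twists and do not decide which first order deformations extend. Outside the regularity condition of Definition 2.2, only loop algebras are treated.

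## 2. Deformations of Standard Universal R-matrices.

Let $\mathfrak h$ be a finite dimensional complex vector space, $\varphi\in\mathfrak h\otimes\mathfrak h$, and $\{\alpha_i\}$ a finite family of linear forms on $\mathfrak h$. Let $Q$ be the free abelian group on the $\alpha_i$, $Q_+$ its positive cone, and $\operatorname{ht}w$ the sum of the coefficients of $w\in Q$. Set
$$K_w=e^{\varphi(w,\cdot)},\qquad L_w=e^{-\varphi(\cdot,w)},\qquad q_{ij}=e^{\varphi(\alpha_i,\alpha_j)},$$
and write $K_i,L_i$ when $w=\alpha_i$. Let $U^0$ be the algebra of functions on $\mathfrak h^*$ generated by all $H$ and $e^H$, $H\in\mathfrak h$. Thus $K_w=1$ means $\varphi(w,\cdot)=0$. Adjoin generators $e_i,f_i$, of weights $\alpha_i,-\alpha_i$ with respect to $U^0$, with
$$[e_i,f_j]=\delta_{ij}(K_i-L_i).\tag{2.1}$$

For $a$ in the free algebra on the $e_i$ one has
$$[a,f_j]=K_j\,\partial_j(a)-\partial'_j(a)\,L_j,\tag{2.2}$$
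where $\partial_j(e_ia)=\delta_{ij}a+q_{ji}^{-1}e_i\partial_j(a)$ and $\partial'_j$ is the analogous right derivative. Words of equal length are paired by
$$\langle f_{j_1}\cdots f_{j_n},a\rangle=\partial_{j_n}\cdots\partial_{j_1}a.\tag{2.3}$$
The generalized quantum group $U$ is the quotient by the two radicals of (2.3). It is the algebra $\mathcal A'$ of [F], and it is graded by $Q$.

We use the following known facts [F, Sections 5, 7, 14][H][AY].

(i) $U=U^-\otimes U^0\otimes U^+$, and $U^+$ is the Nichols algebra of $(q_{ij})$. The radical in the $e_i$ is stable under $\partial_j$ and $\partial'_j$. The anti-automorphism $e_i\leftrightarrow f_i$ exchanges the two radicals.

(ii) Each radical generates a Hopf ideal for the coproduct (opposite to that of [F]) in which $\mathfrak h$ is primitive and
$$\Delta e_i=e_i\otimes1+K_i\otimes e_i,\qquad\Delta f_i=f_i\otimes L_i+1\otimes f_i.$$

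(iii) Let $\Theta=1+\sum f_i\otimes e_i+\dots$ be the canonical element of (2.3). The standard R-matrix $R=e^\varphi\Theta$ satisfies (1.2) and
$$R\Delta=\Delta^{op}R,\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12}.\tag{2.4}$$

The factor $e^\varphi$ is handled by the rules
$$(a\otimes1)e^\varphi=e^\varphi(a\otimes K_\gamma^{-1}),\qquad(1\otimes a)e^\varphi=e^\varphi(L_\gamma\otimes a),\qquad a\in U_\gamma.\tag{2.5}$$
We put $x_i=K_i^{-1}e_i$ and $y_i=f_iL_i^{-1}$. The number of relations of degree $w$ in a minimal presentation of $U^+$ is denoted $r(w)$; it is zero for $w\notin Q_+$.

**Definition 2.1.** A *series of weight* $w$ is a formal sum
$$X=e^\varphi\sum_\beta X_\beta,\qquad X_\beta\in U_{w-\beta}\otimes U_\beta,$$
with only finitely many components below any given height. The *height* of $X_\beta$ is $\operatorname{ht}\beta$. A *deformation* is a solution $R_\epsilon=R+\epsilon R_1+\dots$ of (1.2) in which each $R_n$ is a finite sum of series. Two deformations are *equivalent* if they are conjugate by $g\otimes g$ with $g\in1+\epsilon U[[\epsilon]]$.

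As in [F], relation (1.2) is read separately for each order in $\epsilon$ and each pair of weights in the first and third factors. All sums are then finite.

**Definition 2.2.** The data are *regular* if the coroots $\varphi(\alpha_i,\cdot)+\varphi(\cdot,\alpha_i)$ are linearly independent and $K_i\ne1\ne L_i$ for all $i$. A degree $w$ is *singular* if $r(w)\ne0$ and either $K_w=1$ or $L_w=1$.

Regularity implies that the $\alpha_i$ are independent on $\mathfrak h$, and that
$$K_w\ne L_w\quad\text{for }w\ne0.\tag{2.6}$$
Every matrix $(q_{ij})$ comes from regular data without singular degrees: give $\varphi$ the block matrix $\begin{pmatrix}\log q_{ij}&1\\1&0\end{pmatrix}$ in a basis of $\mathfrak h^*$ that begins with the $\alpha_i$.

Two elementary kinds of deformations must be allowed for. The first is a Cartan twist [R] that involves the center. Let $\mathfrak p$ be the space of elements $p\in U$ of weight zero such that
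$$[p,e_i]=\alpha_i(p)e_i,\qquad[p,f_i]=-\alpha_i(p)f_i$$
for some scalars $\alpha_i(p)$. This space is commutative, and each $w\in Q$ is a linear form on it. The common kernel of these forms is the space $Z$ of central elements of weight zero. For regular data, $\mathfrak p=\mathfrak h+Z$.

Let $s\in\epsilon(\mathfrak p\wedge\mathfrak p)[[\epsilon]]$ and $\hat R=e^sR_\epsilon e^s$. Put $\Gamma=e^{s_{12}+s_{13}+s_{23}}$, and let $R^\pm_{ij}$ be the conjugate of $R_{\epsilon ij}$ by $e^{\pm(s_{ik}+s_{jk})}$, where $k$ is the third index. Then
$$\hat R_{12}\hat R_{13}\hat R_{23}-\hat R_{23}\hat R_{13}\hat R_{12}=\Gamma\,(R^-_{12}R^+_{13}R^-_{23}-R^+_{23}R^-_{13}R^+_{12})\,\Gamma.\tag{2.7}$$
Hence, if $(w\otimes1)s=0$ for all weights $w$ of $R_\epsilon$ and $\zeta\in\epsilon(Z\otimes Z)[[\epsilon]]$, then $e^{\zeta+s}R_\epsilon e^s$ is a deformation. We call it a *central modification* of $R_\epsilon$ when $s$ has its coefficients in $\mathfrak p\wedge Z$.

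The second kind is a change of parameters. Call $\varphi'\in\varphi+\epsilon(\mathfrak h\otimes\mathfrak h)[[\epsilon]]$ *flat* if its pairing (2.3) has, in each degree, the same rank over $\mathbb C((\epsilon))$ as at $\epsilon=0$. The radicals are then direct summands and the pairing on the quotients is perfect. So $U(\varphi')$ and its R-matrix are defined over $\mathbb C[[\epsilon]]$, with $\epsilon$-adic completions understood.

A *standard structure* on $U[[\epsilon]]$ is a flat $\varphi'$ together with a graded algebra isomorphism $U(\varphi')\to U[[\epsilon]]$ that is the identity modulo $\epsilon$. The transported objects are denoted $\Delta',R',K'_w,L'_w$.

**Theorem 2.** *Suppose that the data are regular.*

*(a) Every deformation of $R$ is equivalent to a central modification of $F_{21}^{-1}R'F$, where $(\Delta',R')$ is a standard structure and $F\in1+\epsilon(U\otimes U)[[\epsilon]]$ is a cocycle for $\Delta'$.*

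*(b) If no degree is singular, then $F$ can be taken to be the product $F_C$ of Theorem 7. Here $C$ is a matrix with entries in $\epsilon\,\mathbb C[[\epsilon]]$, and $C_{\sigma\rho}=0$ unless $K'_\sigma=L'_\rho$.*

Conversely, all these expressions are deformations. The proof is completed in Section 8. Regularity is assumed in Sections 3–6 and 8.

## 3. Primitive Elements and Lowest Terms.

The element $R_{21}$ is the standard R-matrix for the data $(\varphi_{21},-\alpha_i)$, with $e_i\leftrightarrow f_i$, $K_i\leftrightarrow L_i$ and $\Delta\leftrightarrow\Delta^{op}$. This *reflection* reverses heights and the order of the tensor factors. Every statement below has a reflected version.

Let $M_\lambda=U^-v_\lambda$, $\lambda\in\mathfrak h^*$, be the Verma module, graded by $Q$. For words $e_I,f_J$ of degrees $\beta,-\beta$, iteration of (2.2) gives
$$e_If_Jv_\lambda=K_\beta(\lambda)\,p_{IJ}(t(\lambda))\,v_\lambda,\qquad t_i=L_i/K_i,\tag{3.1}$$
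where $p_{IJ}$ is a polynomial with constant term $\langle f_J,e_I\rangle$.

**Proposition 3.1.** *(a) $U$ acts faithfully on the sum of the Verma modules. (b) A homogeneous element of positive height that commutes with all $f_i$ is zero.*

**Proof.** The map $\lambda\mapsto t(\lambda)$ is onto the torus. By (3.1), the pairing of $U^+_\beta$ with $U^-_{-\beta}v_\lambda$ is therefore non-degenerate for a dense set of $\lambda$.

Suppose that $\sum b_ku_k\neq0$ acts by zero, where $\{u_k\}$ is a homogeneous basis of $U^+$ and $b_k\in U^-U^0$. Choose $\beta$ of least height among the degrees of the $u_k$ with $b_k\ne0$. Acting on $U^-_{-\beta}v_\lambda$, we get $b_kv_\lambda=0$ for all $u_k$ of degree $\beta$ and a dense set of $\lambda$. So these $b_k$ vanish, a contradiction.

An element as in (b) annihilates $v_\lambda$, hence all of $M_\lambda$. ∎

Let $g\in e^{\mathfrak h}$. Call $a\in U$ *$g$-primitive* if
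$$R(a\otimes g+1\otimes a)=(g\otimes a+a\otimes1)R.$$
We write $da=[R,\,a\otimes1+1\otimes a]$.

**Proposition 3.2.** *A non-zero homogeneous $g$-primitive element is of one of four types:*
$$a\in\mathfrak p,\ g=1;\qquad a\in\mathbb C(g-1);\qquad a\in\mathbb Cf_i,\ g=L_i;\qquad a\in\mathbb Cx_i,\ g=K_i^{-1}.$$
*In particular, $d$ is injective on $U_w$ for $w\ne0$.*

**Proof.** For $a\in U_\gamma$ the condition reads
$$\Theta(a\otimes g+1\otimes a)=(gL_\gamma\otimes a+a\otimes K_\gamma^{-1})\Theta.\tag{3.2}$$
We sort the terms by the weight of the second factor.

Suppose $\operatorname{ht}\gamma<0$. Weight $\gamma$ gives $gL_\gamma=1$, and then weight $\gamma+\alpha_i$ gives
$$f_i\otimes[e_i,a]=\delta_{\gamma,-\alpha_i}\,a\otimes(K_i-L_i).$$
By the reflection of Proposition 3.1(b), $\gamma=-\alpha_i$ for some $i$, and then $a\in\mathbb Cf_i$. The case $\operatorname{ht}\gamma>0$ follows by reflection, since $g^{-1}a$ is $g^{-1}$-primitive for $R_{21}$.

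Suppose $\operatorname{ht}\gamma=0$ and $\gamma\ne0$. The weights $\gamma$ and $0$ give $g=L_\gamma^{-1}=K_\gamma^{-1}$, contrary to (2.6).

Finally let $\gamma=0$. Weight $0$ gives $a\otimes(g-1)=(g-1)\otimes a$, which settles the case $g\ne1$. If $g=1$, weight $\alpha_i$ gives $[f_i,a]\otimes e_i+f_i\otimes[e_i,a]=0$, so $a\in\mathfrak p$. ∎

For a series $X$ of weight $w$, let $DX$ be the coefficient of $\epsilon$ in the left side minus the right side of (1.2), evaluated at $R+\epsilon X$.

Suppose that $\operatorname{ht}\beta\le0$ and that $X$ has no component of height less than $\operatorname{ht}\beta$. Write $X_\beta=\sum a_k\otimes b_k$, with both families linearly independent. By (2.5), the part of $DX$ with weight $\beta$ in the third factor is $e^{\varphi_{13}+\varphi_{23}}$ times
$$\sum_k\bigl(R(a_k\otimes L_\beta+1\otimes a_k)-(L_\beta\otimes a_k+a_k\otimes1)R\bigr)\otimes b_k\;+\;\delta_{\beta,0}\,X\otimes(K_w^{-1}-1).\tag{3.3}$$

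In particular, let $w=\alpha_\sigma-\alpha_\rho$ and let all heights in $X$ be at least $-1$. The part of $DX$ with first weight $\alpha_\sigma$ and third weight $-\alpha_\rho$ is then
$$e^{\varphi_{12}+\varphi_{13}+\varphi_{23}}\,(X_{-\alpha_\rho})_{13}\,(L_\rho^{-1}-K_\sigma^{-1})_2.\tag{3.4}$$

**Proposition 3.3.** *Let $X$ have weight $w$, $\operatorname{ht}w\ge0$, and lowest height $-m<0$. Suppose that $DX$ has no terms of height $-m$ in the third factor, and none of height $\operatorname{ht}w+m$ in the first. Then $w=\alpha_\sigma-\alpha_\rho$ with $K_\sigma=L_\rho$, and the only component of negative height is a multiple of $x_\sigma\otimes y_\rho$.*

**Proof.** Take $X_\beta\ne0$ of height $-m$. By (3.3) the $a_k$ are $L_\beta$-primitive, and they have height $\operatorname{ht}w+m>0$. By Proposition 3.2, $m=1$, $\operatorname{ht}w=0$, $a_k\in\mathbb Cx_\sigma$ and $L_\beta=K_\sigma^{-1}$. The reflected argument now applies and gives $b_k\in\mathbb Cy_\rho$, so $\beta=-\alpha_\rho$. Since $\sigma\ne\rho$ by (2.6), the pair is determined by $w$. ∎

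## 4. The Twist Associated with a Deformation.

Let $A$ be a tensor power of $U$, graded by total weight, and let $\iota:U\to A$ be the iterated coproduct. Series in $A\otimes U$ and $U\otimes A$ are defined as before, with $A$ counted as a single factor.

A *pair* for $R_\epsilon$ consists of power series $P_\epsilon,\bar P_\epsilon$ of this kind, with constant terms $P=(\iota\otimes1)R$ and $\bar P=(1\otimes\iota)R$, that satisfy the relations of [FRT]. Omitting the subscript $\epsilon$, these are
$$P_{12}P_{13}R_{23}=R_{23}P_{13}P_{12},\qquad\bar P_{12}R_{13}P_{23}=P_{23}R_{13}\bar P_{12},\qquad R_{12}\bar P_{13}\bar P_{23}=\bar P_{23}\bar P_{13}R_{12}.\tag{4.1}$$
Conjugation by an element of $1+\epsilon A[[\epsilon]]$ takes pairs to pairs.

**Proposition 4.1.** *Suppose that two pairs for the same $R_\epsilon$ agree modulo $\epsilon^n$. Let $(X,\bar X)$ be the part of weight $w\neq0$ of their difference at order $n$. Then there is a unique $u\in A_w$ with*
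$$X=[P,u\otimes1],\qquad\bar X=[\bar P,1\otimes u].$$

**Proof.** The series $X,\bar X$ satisfy (4.1), linearized with $R$ held fixed. Take $\beta$ and $X_\beta=\sum a_k\otimes b_k$ as for (3.3). In third weight $\beta$, the first two relations give
$$\begin{aligned}\sum\bigl(P(a_k\otimes L_\beta)-(a_k\otimes1)P\bigr)\otimes b_k&=\delta_{\beta,0}\,X\otimes(1-K_w^{-1}),\\ \sum\bigl(\bar P(1\otimes a_k)-(L_\beta\otimes a_k)\bar P\bigr)\otimes b_k&=\delta_{\beta,0}\,\bar X\otimes(1-K_w^{-1}).\end{aligned}\tag{4.2}$$

Suppose that $X_\beta\ne0$ has the lowest height, and that this height is negative. Put $\gamma=w-\beta$. Each bracket in (4.2) vanishes. Their terms of weight zero in the factor $U$ give $L_\beta=K_\gamma^{-1}$ and $L_\beta L_\gamma=1$. By (2.6), $\gamma=0$, so $\beta=w$.

All terms of $X$ now have height $\le0$ in the factor $A$. The part of the first linearized relation with weight zero in $A$ therefore reduces to $\sum a_k\otimes db_k=0$. The $b_k$ have weight $w\ne0$, so this contradicts Proposition 3.2. Thus $X$ has no component of negative height, and the reflected statement holds for $\bar X$.

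By (2.6) and reflection we may assume $K_w\ne1$. Take $\beta=0$ in (4.2), and apply to the third factor a linear form with value $1$ on $1-K_w^{-1}$. This produces $u$. If $[P,u\otimes1]=0$, the terms of weight zero in $U$ give $u\otimes(1-K_w^{-1})=0$, whence uniqueness. ∎

**Proposition 4.2.** *Let $(\Delta',R')$ be a standard structure and $R_\epsilon$ a deformation. Suppose that the weights of $R_\epsilon-R'$ lie in a subsemigroup $\Sigma\subset Q$ with $0\notin\Sigma$. Then $R_\epsilon=F_{21}^{-1}R'F$ for a cocycle $F\in1+\epsilon(U\otimes U)[[\epsilon]]$. The same holds modulo any power of $\epsilon$.*

**Proof.** With $A=U\otimes U$, both
$$\bigl((\Delta'\otimes1)R_\epsilon,\ (1\otimes\Delta')R_\epsilon\bigr)\qquad\text{and}\qquad\bigl(R_{\epsilon13}R_{\epsilon23},\ R_{\epsilon13}R_{\epsilon12}\bigr)$$
are pairs for $R_\epsilon$. For the first this holds because $\Delta'$ is a homomorphism. For the second, each relation follows from two applications of (1.2).

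By (2.4) the two pairs have the same part of weight zero, and their other weights lie in $\Sigma$. Applying Proposition 4.1 order by order, we obtain $F$, with the weights of $F-1$ in $\Sigma$, such that
$$F_{12}^{-1}(\Delta'\otimes1)(R_\epsilon)F_{12}=R_{\epsilon13}R_{\epsilon23},\qquad F_{23}^{-1}(1\otimes\Delta')(R_\epsilon)F_{23}=R_{\epsilon13}R_{\epsilon12}.\tag{4.3}$$

Now take $A=U^{\otimes3}$. By (4.3), both sides of (1.1) conjugate the pair given by the iterated coproduct into the pair $(R_{\epsilon14}R_{\epsilon24}R_{\epsilon34},\,R_{\epsilon14}R_{\epsilon13}R_{\epsilon12})$. Their ratio therefore commutes with a pair. If the ratio is $1+\epsilon^nu+\dots$, then $u$ has weights in $\Sigma$ and commutes with $P$ and $\bar P$, so $u=0$. This proves (1.1).

Finally put $E=F_{21}R_\epsilon F^{-1}-R'$; its weights lie in $\Sigma$. From (4.3), (1.2) and $R'\Delta'=\Delta'^{op}R'$,
$$E_{12}(\Delta'\otimes1)(R_\epsilon)=(\Delta'^{op}\otimes1)(R_\epsilon)E_{12},\qquad E_{23}(1\otimes\Delta')(R_\epsilon)=(1\otimes\Delta'^{op})(R_\epsilon)E_{23}.$$
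Suppose that $w$ is a weight of the leading coefficient of $E$. The first equation in third weight zero gives $K_w=1$. The second in first weight zero gives $L_w=1$. This contradicts (2.6), so $E=0$. ∎

## 5. First Order Deformations.

Let $\mathcal H_w$ be the space of series $X$ of weight $w$ with $DX=0$, modulo $dU_w$. If $K_\sigma=L_\rho$, then $1+\epsilon\,x_\sigma\otimes y_\rho$ satisfies (1.1) to first order. It gives the elementary deformation of [F, Theorem 13.1],
$$X^{\sigma\rho}=R(x_\sigma\otimes y_\rho)-(y_\rho\otimes x_\sigma)R.$$

**Theorem 5.** *Let $w\ne0$. Every first order deformation of weight $w$ is a twist, and*
$$\dim\mathcal H_w=\begin{cases}1,& w=\alpha_\sigma-\alpha_\rho,\ K_\sigma=L_\rho,\\ r(w),& w\in Q_+,\ K_w=1,\\ r(-w),&-w\in Q_+,\ L_w=1,\\ 0&\text{otherwise.}\end{cases}$$
*In the first case $\mathcal H_w$ is spanned by $X^{\sigma\rho}$.*

**Proof.** By Proposition 4.2 modulo $\epsilon^2$, we have $X=R\phi-\phi_{21}R$, where $\phi\in(U\otimes U)_w$ satisfies
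$$(\Delta\otimes1)\phi+\phi_{12}=(1\otimes\Delta)\phi+\phi_{23}.$$
Conversely, any such $\phi$ gives a solution $X$, and $1+\epsilon\phi$ satisfies (4.3) by the usual rules of twisting [D]. So $\phi$ is determined by $X$, by the uniqueness in Proposition 4.1. The element $\phi=u\otimes1+1\otimes u-\Delta u$ corresponds to $X=du$. Hence $\mathcal H_w$ is the part of weight $w$ of $\operatorname{Ext}^2(\mathbb C,\mathbb C)$ in the category of $U$-comodules.

Let $B^-$ be the subalgebra generated by the $y_i$, let $B=B^-U^+$, and let $G=e^{\mathfrak h}$. By the triangular decomposition, the coalgebra $U$ is the tensor product of $S(\mathfrak h)$ with the smash coproduct $B\rtimes\mathbb CG$. Here $B^-_{-\beta}U^+_\gamma$ has $G$-degree $L_\beta^{-1}K_\gamma$. Comodules over $B\rtimes\mathbb CG$ are $G$-graded $B$-comodules.

The coproduct of $B$ differs from that of $B^-\otimes U^+$ by a bicharacter of the bigrading, and a rescaling identifies the two cobar complexes. By the Künneth formula,
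$$\operatorname{Ext}_U=\Lambda\mathfrak h\otimes\bigoplus_{K_\gamma=L_\beta}(\operatorname{Ext}_{B^-})_{-\beta}\otimes(\operatorname{Ext}_{U^+})_\gamma.$$

By (2.3), the graded duals of the coalgebras $U^+$ and $B^-$ are the algebras $U^-$ and $U^+$, up to bicharacters and reversal of the product. So for each of them $\operatorname{Ext}^1$ is spanned by the generators, and $\operatorname{Ext}^2$ has the dimensions $r(\cdot)$. The terms $\mathfrak h\otimes\operatorname{Ext}^1$ are absent because $K_i\ne1\ne L_i$. This gives the formula.

Finally, $X^{\sigma\rho}$ has a component of height $-1$, while $du$ has none when $u$ has height zero. ∎

**Remarks.** (i) The second and third cases are the singular deformations. For an example, take $\dim\mathfrak h=2$ and
$$(\varphi(\alpha_i,\alpha_j))=\frac{2\pi\sqrt{-1}}3\begin{pmatrix}1&1\\-2&-2\end{pmatrix}.$$
The data are regular, of type $A_2$ at a cube root of unity, and the degree $2\alpha_1+\alpha_2$ of a Serre relation is singular. This may be compared with the exceptional deformation at cube roots of unity in [FG].

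(ii) The condition $K_i\ne1$ is needed. If $K_i=1$, then $R(1\otimes e_i)-(e_i\otimes1)R$ is a first order deformation. The counit in the first factor sends it to $e_i$, so it is not a twist.

## 6. Deformations of Weight Zero.

**Proposition 6.1.** *A deformation $\tilde R$ of weight zero has the form*
$$\tilde R=e^{\tilde\varphi}\tilde\Theta,\qquad\tilde\Theta=1+\sum\tilde f_i\otimes\tilde e_i+(\text{heights}\ge2).$$
*Here $\tilde\varphi\in\varphi+\epsilon(\mathfrak p\otimes\mathfrak p)[[\epsilon]]$, and $\tilde e_i,\tilde f_i$ have weights $\pm\alpha_i$ and constant terms $e_i,f_i$. With $\tilde K,\tilde L$ formed from $\tilde\varphi$,*
$$[\tilde e_i,\tilde f_j]=\delta_{ij}(\tilde K_i-\tilde L_i),\tag{6.1}$$
$$[\tilde\Theta,1\otimes\tilde f_j]=(\tilde f_j\otimes\tilde K_j)\tilde\Theta-\tilde\Theta(\tilde f_j\otimes\tilde L_j).\tag{6.2}$$
*The same holds modulo any power of $\epsilon$.*

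**Proof.** *Negative heights.* Consider the first order at which a negative height occurs. The lower orders contribute to (1.2) only terms with first height $\le0$ and third height $\ge0$. So Proposition 3.3 applies, and it excludes $w=0$.

*Height zero.* Let $S$ be the part of $\tilde R$ of height zero. In third height zero, (1.2) reads
$$\tilde R_{12}S_{13}S_{23}=S_{23}S_{13}\tilde R_{12}.$$
Any $e^{\tilde\varphi}$ also satisfies this equation in place of $S$, since $\tilde R$ has weight zero. Suppose $S\equiv e^{\tilde\varphi}(1+\epsilon^nY)$ modulo $\epsilon^{n+1}$. As in (3.3), the first factors of $Y_\beta$ are $L_\beta$-primitive, of weight $-\beta$ and height zero. So $\beta=0$, and they lie in $\mathfrak p$. By reflection $Y\in\mathfrak p\otimes\mathfrak p$, and we add $\epsilon^nY$ to $\tilde\varphi$. In the limit $S=e^{\tilde\varphi}$. Formulas (2.5) and (3.2)–(3.4) now hold with tildes.

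*Height one.* Let $\operatorname{ht}\beta=1$. In third weight $\beta$, (1.2) says that $(1\otimes\psi)\tilde\Theta_\beta$ is $\tilde L_\beta$-primitive for $\tilde R$, for every linear form $\psi$. The leading coefficient of such an element is $L_\beta$-primitive for $R$. So $\beta=\alpha_i$, and this coefficient is a multiple of $f_i$.

Choose $\psi$ with $\psi(e_i)=1$ and put $\tilde f_i=(1\otimes\psi)\tilde\Theta_{\alpha_i}$. By successive subtraction, every $\tilde L_i$-primitive element of weight $-\alpha_i$ lies in $\mathbb C[[\epsilon]]\tilde f_i$. Hence $\tilde\Theta_{\alpha_i}=\tilde f_i\otimes\tilde e_i$.

Equation (3.2) for $\tilde f_j$ is (6.2), and its terms of first height $-1$ give (6.1). ∎

Equation (6.2) is the recursion relation of [F, Theorem 7], obtained here without assuming the standard form.

**Definition 6.** A weight $w$ is *resonant* for $\tilde\varphi$ in each of three cases:

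- $w=\alpha_\sigma-\alpha_\rho$ and $\tilde K_\sigma=\tilde L_\rho$;
- $\operatorname{ht}w>0$ and $\tilde K_w=1$;
- $\operatorname{ht}w<0$ and $\tilde L_w=1$.

**Proposition 6.2.** *$\tilde R$ is a central modification $e^{\zeta+s}R'e^s$ of the R-matrix of a standard structure. If $w$ is resonant for $\tilde\varphi$, then $(w\otimes1)s=0$ and $w$ is resonant for $\varphi'$.*

**Proof.** *Step 1.* Write $\mathfrak p=\mathfrak h\oplus Z_1$ with $Z_1\subset Z$. The coroots of $\tilde\varphi$ are independent modulo $\epsilon$. So they lie in the graph $\mathfrak h'$ of a $\mathbb C[[\epsilon]]$-linear map $\mathfrak h[[\epsilon]]\to\epsilon Z_1[[\epsilon]]$.

Let $\varphi',\omega,\omega'$ be the components of $\tilde\varphi$ in $\mathfrak h'\otimes\mathfrak h'$, $\mathfrak h'\otimes Z_1$ and $Z_1\otimes\mathfrak h'$. Since the coroots lie in $\mathfrak h'$, we have $(\alpha_i\otimes1)(\omega+\omega'_{21})=0$ for all $i$. Hence
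$$\tilde\varphi=\varphi'+2s+\zeta,\qquad2s=\omega-\omega_{21},\qquad\zeta\in\epsilon(Z\otimes Z)[[\epsilon]].$$
The logarithms of $\tilde K_w$ and $\tilde L_w$ both have the component $(w\otimes1)\omega$ along $Z_1$. This proves the second statement.

Replace $\tilde R$ by $e^{-\zeta-s}\tilde Re^{-s}$ and apply Proposition 6.1 again. We may thus assume $\tilde\varphi=\varphi'$. We identify $\mathfrak h'$ with $\mathfrak h[[\epsilon]]$ by projection.

*Step 2.* Formula (3.1) holds for $\tilde e_I\tilde f_Jv_\lambda$, with polynomials $p'_{IJ}$ formed from $\varphi'$. The matrix of these values factors through a weight space of $M_\lambda[[\epsilon]]$, so its rank is at most $\dim U^+_\beta$.

Modulo $\epsilon$, the argument $t(\lambda)$ runs through the whole torus. Therefore all larger minors of $(p'_{IJ})$ vanish as polynomials. Setting $t=0$, we see that the pairing for $\varphi'$ has rank at most $\dim U^+_\beta$, which is its rank at $\epsilon=0$. So $\varphi'$ is flat.

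*Step 3.* Suppose that $a$ is a homogeneous element of the radical for $\varphi'$, of least height, with $a(\tilde e)\ne0$. By (2.2), $a(\tilde e)$ commutes with all $\tilde f_j$. Its leading coefficient contradicts Proposition 3.1(b). The other radical is treated by reflection. We thus get a homomorphism $U(\varphi')\to U[[\epsilon]]$ with $e_i\mapsto\tilde e_i$, $f_i\mapsto\tilde f_i$. It is the identity modulo $\epsilon$, hence an isomorphism.

The image $\Theta'$ of the canonical element satisfies (6.2). A component of lowest height of $\tilde\Theta-\Theta'$ would therefore commute with all $1\otimes\tilde f_j$. Proposition 3.1(b) again shows that it is zero. ∎

## 7. Exact Deformations.

In this section the data are arbitrary. Everything applies equally to a standard structure over $\mathbb C[[\epsilon]]$.

Let $C$ be a matrix with entries in $\epsilon\,\mathbb C[[\epsilon]]$ such that $C_{\sigma\rho}=0$ unless $K_\sigma=L_\rho$. If $K_\sigma=L_\rho$ and $K_{\sigma'}=L_{\rho'}$, then
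$$q_{\sigma\sigma'}=q_{\sigma'\rho}^{-1}=q_{\rho\rho'}.\tag{7.1}$$
Write $R_{21}^{-1}=e^{-\varphi_{21}}\Omega$. By (2.5),
$$\Omega=\sum_{\gamma\in Q_+}\Omega_\gamma=1-\sum x_i\otimes y_i+\dots,$$
where $\Omega_\gamma$ is the part of $\Theta_{21}^{-1}$ of weights $(\gamma,-\gamma)$, multiplied by $K_\gamma^{-1}\otimes1$ on the left and by $1\otimes L_\gamma^{-1}$ on the right.

**Theorem 7.** *The rule $Ty_\sigma=\sum_\rho C_{\sigma\rho}y_\rho$ defines an endomorphism of the algebra generated by the $y_i$. The product*
$$F_C=F^1F^2F^3\cdots,\qquad F^m=(1\otimes T^m)\Omega,$$
*satisfies (1.1). Hence $R_C=(F_C)_{21}^{-1}RF_C$ is a deformation, and its part linear in $C$ is $-\sum C_{\sigma\rho}X^{\sigma\rho}$.*

**Proof.** The pairing (2.3) of two words is a sum, over the matchings of their letters, of products of factors $q_{ji}^{-1}$. By (7.1), the endomorphisms $f_\sigma\mapsto\sum_\rho C_{\sigma\rho}f_\rho$ and $e_\rho\mapsto\sum_\sigma C_{\sigma\rho}e_\sigma$ of the free algebras are adjoint. So they preserve the radicals and have the same effect on $\Theta$, hence on $\Theta^{-1}$.

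The scalars that relate words in $x_i,y_i$ to words in $e_i,f_i$ are also preserved, by (7.1). Thus $T$ is well defined, as is $T':x_\rho\mapsto\sum_\sigma C_{\sigma\rho}x_\sigma$, and
$$(1\otimes T)\Omega=(T'\otimes1)\Omega.\tag{7.2}$$

Let $\Omega^K=\sum(\Omega_\gamma)_{13}(K_\gamma^{-1})_2$, and define $\Omega^L$ likewise. The element $R_{21}^{-1}$ satisfies (1.2) and (2.4). After removal of the exponentials these become
$$\Omega_{12}\Omega^K\Omega_{23}=\Omega_{23}\Omega^L\Omega_{12},\qquad(\Delta\otimes1)\Omega=\Omega^K\Omega_{23},\qquad(1\otimes\Delta)\Omega=\Omega^L\Omega_{12}.\tag{7.3}$$
A term of (7.2) of weights $(\gamma,-\beta)$ has $K_\gamma=L_\beta$. Therefore $(1\otimes1\otimes T)\Omega^K=(T'\otimes1\otimes1)\Omega^L$.

Put $W_{a,b}=(T'^a\otimes1\otimes T^b)\Omega^K$, which is $1$ modulo $\epsilon^{a+b}$. Applying powers of $T'$ and $T$ to (7.3), we find for $a,b\ge1$
$$F^a_{12}W_{a,b}F^b_{23}=F^b_{23}W_{a-1,b+1}F^a_{12},\qquad(\Delta\otimes1)F^b=W_{0,b}F^b_{23},\qquad(1\otimes\Delta)F^a=W_{a-1,1}F^a_{12}.$$

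We finish with the telescoping argument of [JKOS, Section 2.4]. Let $G_a=W_{a,1}F^1_{23}W_{a,2}F^2_{23}\cdots$. Moving $F^a_{12}$ to the left gives
$$G_{a-1}F^a_{12}=W_{a-1,1}F^a_{12}\,G_a=(1\otimes\Delta)(F^a)\,G_a.$$
Hence $G_0F^1_{12}\cdots F^n_{12}=(1\otimes\Delta)(F^1\cdots F^n)\,G_n$. Here $G_0=(\Delta\otimes1)F_C$, and $G_n\to(F_C)_{23}$ as $n\to\infty$. ∎

**Remark.** For $C_{\sigma\rho}=\epsilon\,\delta_{\rho,\tau\sigma}$ this cocycle has the form assumed in [F, Theorem 15.2], so it is the solution of the recursion relation given there. For Kac–Moody algebras such results are due to [JKOS][ESS][ES]. Theorem 7 also shows that every linear combination of the $X^{\sigma\rho}$ extends to all orders, contrary to a remark in [F, Section 15].

## 8. Completion of the Proof of Theorem 2.

**Step 1.** For each $w\ne0$, choose a complement $\mathcal N_w$ of $dU_w$ in the space of series of weight $w$. Conjugating order by order, we arrange that the part of weight $w$ of $R_\epsilon$ lies in $\mathcal N_w[[\epsilon]]$ for all $w\ne0$.

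Let $\mathcal W$ be the set of $w\ne0$ with $\mathcal H_w\ne0$. Every weight of $R_\epsilon$ is a sum, possibly empty, of elements of $\mathcal W$. Indeed, at the first order where another weight $w$ appears, that part satisfies $DX=0$. It lies in $\mathcal N_w$ and $\mathcal H_w=0$, so it vanishes.

**Step 2.** Choose $\xi\in\mathfrak h^*$ with value $1$ on every coroot, and put
$$\ell(w)=\varphi(\xi,w)-\varphi(w,\xi).$$
We have $\varphi(\xi,w)+\varphi(w,\xi)=\operatorname{ht}w$. In the three non-zero cases of Theorem 5, it follows that $\ell(w)$ equals $2$, $\operatorname{ht}w$ and $-\operatorname{ht}w$ respectively.

Thus $\ell$ takes positive integer values on $\mathcal W$, and no non-empty sum of elements of $\mathcal W$ is zero. The part $\tilde R$ of $R_\epsilon$ of weight zero is therefore itself a deformation, and Section 6 applies to it.

**Step 3.** *Let $w\ne0$, and let $X\in\mathcal N_w[[\epsilon]]$ be a non-zero solution of (1.2) linearized at $\tilde R$. Then $w$ is resonant for $\tilde\varphi$.*

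By reflection we may assume $\operatorname{ht}w\ge0$, and $K_w\ne1$ if $\operatorname{ht}w=0$. If $\tilde K_w=1$ there is nothing to prove, so let $\tilde K_w\ne1$.

Since $\tilde R$ has no negative heights, Proposition 3.3 applies to the first coefficient of $X$ that contains a height $\le-2$. It shows that there is no such coefficient. It then applies to the first coefficient that contains the height $-1$, if there is one. In that case $w=\alpha_\sigma-\alpha_\rho$ and $X_{-\alpha_\rho}\ne0$, and (3.4) with tildes gives $\tilde K_\sigma=\tilde L_\rho$.

If $X$ has no negative heights, use (3.3) with tildes and $\beta=0$. A linear form on the third factor gives
$$cX=[\tilde R,\,u\otimes1+1\otimes u],\qquad0\ne c\in\mathbb C[[\epsilon]],\quad u\in U_w[[\epsilon]].$$
The leading coefficient $u_n$ of $u$ satisfies $du_n\in\mathcal N_w\cap dU_w=0$. This contradicts Proposition 3.2.

**Step 4.** Let $\mathcal W'\subset\mathcal W$ consist of the weights resonant for $\tilde\varphi$, and let $\Sigma$ be the semigroup that it generates. Suppose that $R_\epsilon$ has a weight $w\notin\Sigma\cup\{0\}$, and choose one with $\ell(w)$ least.

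By minimality, the part of weight $w$ of $R_\epsilon$ solves (1.2) linearized at $\tilde R$. Its leading coefficient shows that $w\in\mathcal W$, and Step 3 shows that $w\in\mathcal W'$, a contradiction. So all non-zero weights of $R_\epsilon$ lie in $\Sigma$.

By Proposition 6.2, these weights annihilate $s$. We may therefore replace $R_\epsilon$ by its central modification $e^{-\zeta-s}R_\epsilon e^{-s}$, whose part of weight zero is $R'$. Proposition 4.2 now proves (a).

**Step 5.** Suppose that no degree is singular. Then $\mathcal W'$ consists of weights $\alpha_\sigma-\alpha_\rho$ with $K'_\sigma=L'_\rho$. Also $\Sigma\cap\mathcal W=\mathcal W'$, because $\ell=2$ on $\mathcal W$.

Suppose that $R_\epsilon\equiv R'_C$ modulo $\epsilon^n$, with $C$ supported on $\mathcal W'$. The difference at order $n$ satisfies $DX=0$ and has its weights in $\Sigma$. By Theorem 5, it is the sum of some $du$, with $u$ of weights in $\Sigma$, and a combination of the $X^{\sigma\rho}$ belonging to $\mathcal W'$.

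We remove the first term by a conjugation, which preserves the part of weight zero and keeps the other weights in $\Sigma$. We remove the second by changing $C$ at order $n$. The process converges $\epsilon$-adically, and (b) is proved. ∎

## 9. Kac–Moody Algebras and Loop Algebras.

The following restriction on the degrees of relations is known; see [Fa].

**Proposition 9.** *If $\beta=\sum b_i\alpha_i$ and $r(\beta)\ne0$, then $e^{\varphi(\beta,\beta)}=\prod q_{ii}^{b_i}$.*

**Proof.** A minimal relation is a non-zero primitive element of the braided Hopf algebra defined by the relations of lower height. So the square of the antipode fixes it. On a word $e_{i_1}\cdots e_{i_n}$ of degree $\beta$, this square acts by $\prod_{k\ne l}q_{i_ki_l}=e^{\varphi(\beta,\beta)}\prod q_{ii}^{-b_i}$. ∎

Call $U$ a *quantized Kac–Moody algebra* if
$$\varphi(\alpha_i,\alpha_j)+\varphi(\alpha_j,\alpha_i)=\eta\,d_iA_{ij},$$
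where $A$ is a generalized Cartan matrix, the $d_i$ are positive integers, and $e^\eta$ is not a root of unity. The antisymmetric part of $\varphi$ is arbitrary. Here $q_{ii}=e^{\eta d_i}$, so $K_i\ne1\ne L_i$, and Proposition 9 shows that no degree is singular.

Call $U$ a *loop algebra* if, in addition, $A$ is of affine type and the minimal imaginary root $\delta$ vanishes on $\mathfrak h$. Loop algebras are not regular.

**Theorem 9.** *Let $U$ be a quantized Kac–Moody algebra that is regular or a loop algebra. Every deformation of $R$ has the form*
$$R_\epsilon=(\theta\otimes\theta)\bigl(e^{\zeta+s}R_C\,e^s\bigr).$$
*Here $\theta\equiv1$ modulo $\epsilon$ is an automorphism of the algebra $U[[\epsilon]]$, $\zeta\in\epsilon(Z\otimes Z)[[\epsilon]]$, and $s\in\epsilon(\mathfrak p\wedge\mathfrak p)[[\epsilon]]$. The entry $C_{\sigma\rho}$ vanishes unless $K_\sigma=L_\rho$ and $((\alpha_\sigma-\alpha_\rho)\otimes1)s=0$.*

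Thus only the original $R$ is needed. The elliptic R-matrices of [F, Section 17] arise when $A$ is of type $A^{(1)}_{n-1}$ and $C$ is $\epsilon$ times a cyclic permutation matrix.

**Proof. Step 1.** We first extend Section 3 and Proposition 6.1 to loop algebras. Each of the equations $K_w=L_w$, $K_w=1$, $L_w=1$ implies $\varphi(w,w)=0$, hence $w\in\mathbb Z\delta$. So (2.6) holds when $|\operatorname{ht}w|\le1$, the only case used there.

For Proposition 3.1 we use the quantum Casimir operator ([L, 6.1]; see [ARS] for several parameters). It shows that a non-zero vector of degree $-\beta\neq0$ in $M_\lambda$ can be annihilated by all $e_i$ only if
$$(K_\beta/L_\beta)(\lambda)=e^{\varphi(\beta,\beta)}\prod q_{ii}^{-b_i}.$$
For $\beta\in\mathbb Z\delta$ this never holds. For other $\beta$ it holds on countably many hyperplanes. So the pairings in the proof of Proposition 3.1 are again non-degenerate for a dense set of $\lambda$.

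Now let $DX=0$, where $X$ has weight $w\ne0$, and $w\notin\mathbb Z\delta$ in the loop case. Then $X$ is some $du$ plus a multiple of some $X^{\sigma\rho}$. In the regular case this is Theorem 5. In the loop case assume $\operatorname{ht}w\ge0$, subtract a multiple of $X^{\sigma\rho}$ by Proposition 3.3, and use (3.3) with $\beta=0$.

**Step 2.** Let $w=0$. Apply Proposition 6.1 modulo $\epsilon^2$, with $\tilde\varphi=\varphi+\epsilon\psi$. Fix $i$ and put
$$p=(\alpha_i\otimes1)(\psi+\psi_{21}),\qquad c=\psi(\alpha_i,\alpha_i),\qquad\tilde q=q_{ii}(1+\epsilon c).$$
By (6.1),
$$\tilde e_i\tilde f_i^{\,n+1}v_\lambda=(1+\tilde q+\dots+\tilde q^{\,n})\,\tilde f_i^{\,n}(\tilde q^{-n}\tilde K_i-\tilde L_i)v_\lambda.$$
Suppose $(K_i/L_i)(\lambda)=q_{ii}^n$. Then $f_i^{n+1}v_\lambda$ is annihilated by all $e_j$, and $\tilde f_i^{\,n+1}v_\lambda$ is a multiple of it. The submodule that it generates has no vector of degree $-n\alpha_i$, so the left side vanishes. It follows that $pv_\lambda=nc\,v_\lambda$.

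Restrict the eigenvalue of $p$ on $v_\lambda$ to any line parallel to $\alpha_i$, with the $i$th coroot as coordinate $t$. We get an exponential polynomial $g$ with
$$g(n\eta d_i+2\pi m\sqrt{-1})=nc,\qquad n\ge0,\ m\in\mathbb Z.$$
These points are distinct, and their number in a disc grows at least quadratically with the radius. For a non-zero exponential polynomial the number of zeros grows at most linearly. Hence $g(t+2\pi\sqrt{-1})=g(t)$ and $g(t+\eta d_i)=g(t)+c$.

The derivative $g'$ is entire and has two rationally independent periods, so it is constant. Being periodic, $g$ is then constant, and $g=g(0)=0$.

So $p$ annihilates every $v_\lambda$. It also annihilates $f_jv_0$, which is the image of $v_{-\alpha_j}$ under a module map. Thus $\alpha_j(p)=0$ for all $j$, and $p$ is central. By Proposition 3.1(a), $p=0$.

Therefore $\psi+\psi_{21}\in Z\otimes Z$. After subtraction of a term $\zeta R+sR+Rs$ from $X$ we have $\tilde\varphi=\varphi$. Step 3 of the proof of Proposition 6.2 then shows that $X$ is induced by a derivation of $U$ that vanishes on $U^0$.

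**Step 3.** Let $U$ be a loop algebra and $w=n\delta$. By reflection take $n>0$, so that $\operatorname{ht}w\ge2$. By (3.3) and Proposition 3.2, all components of $X$ have positive height.

As in the proof of Proposition 6.1, the third weight $\alpha_i$ gives elements $\tilde f_i=f_i+\epsilon a_i$, $a_i\in U_{w-\alpha_i}$, that are $L_i$-primitive for $R+\epsilon X$ modulo $\epsilon^2$. They commute with $U^0$ in the same way as the $f_i$.

Suppose that $a$ is an element of the radical, of degree $-\beta$ with $\operatorname{ht}\beta$ least, such that $a(\tilde f)=\epsilon\kappa\ne0$. Then $r(\beta)\ne0$. Since the radical generates a coideal, $\kappa$ is $L_\beta$-primitive, and its weight is $w-\beta$. By Proposition 3.2 there are three possibilities:
$$\beta=w,\qquad\beta=w+\alpha_j,\qquad\beta=w-\alpha_j\ \text{ with }K_j=L_j.$$
The first two violate Proposition 9, and the third is impossible. So $f_i\mapsto a_i$ extends to a derivation $\partial:U^-\to U$.

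Define an operator $u$ on each $M_\lambda$ by $u(bv_\lambda)=\partial(b)v_\lambda$, $b\in U^-$. It commutes with $U^0$, and $[u,f_i]=a_i$. On $M_\lambda\otimes M_\mu$, both $R+\epsilon X$ and $R+\epsilon[u_1+u_2,R]$ intertwine $\tilde f_i\otimes L_i+1\otimes\tilde f_i$ with its transpose. They agree on $M_\lambda\otimes v_\mu$, which generates the tensor product under these operators. Hence $X=[u_1+u_2,R]$.

In second weight $w+\alpha_i$ this reads
$$f_i\otimes[u,e_i]=X_{w+\alpha_i}-(\partial\otimes1)\Theta_{w+\alpha_i}.$$
So $[u,e_i]$ acts as an element of $U$. By Proposition 3.1(a), $\operatorname{ad}u$ is a derivation of $U$. It vanishes on $U^0$ and induces $X$.

**Step 4.** Suppose that, after applying an automorphism, $R_\epsilon\equiv e^{\zeta+s}R_Ce^s+\epsilon^nX$ modulo $\epsilon^{n+1}$. Suppose also that
$$C_{\sigma\rho}\,((\alpha_\sigma-\alpha_\rho)\otimes1)s\equiv\epsilon^np_{\sigma\rho}\pmod{\epsilon^{n+1}},\qquad p_{\sigma\rho}\in\mathfrak p.$$
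For $n=1$ this holds with $\zeta,s,C$ zero.

In (2.7), applied to $R_C$, we then have $R^\pm_{ij}\equiv(R_C)_{ij}\mp\epsilon^n\sum X^{\sigma\rho}_{ij}(p_{\sigma\rho})_k$. Thus (1.2) at order $n$ takes the form $DX=Y$, where all terms of $Y$ have first height $\le1$ and third height $\ge-1$.

Fix the total weight $\alpha_\sigma-\alpha_\rho$, with $K_\sigma=L_\rho$. The part of $Y$ with first weight $\alpha_\sigma$ and third weight $-\alpha_\rho$ comes from $R^\pm_{13}$ alone, and equals
$$2\,e^{\varphi_{12}+\varphi_{13}+\varphi_{23}}\;x_\sigma\otimes K_\sigma^{-1}p_{\sigma\rho}\otimes y_\rho.$$
By Proposition 3.3, $X$ has no height $\le-2$ in this total weight. By (3.4), the corresponding part of $DX$ is then zero. Hence all $p_{\sigma\rho}$ vanish, and $DX=0$.

By Steps 1–3, $X$ can be absorbed by changing $\zeta,s,C$ at order $n$ and applying an automorphism $\exp(\epsilon^n\partial)$. Here $\partial$ is the sum of an inner derivation and one that vanishes on $U^0$, so the automorphism acts on series. The products $C_{\sigma\rho}((\alpha_\sigma-\alpha_\rho)\otimes1)s$ remain zero modulo $\epsilon^{n+1}$. The induction continues and converges, and the theorem is proved. ∎
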